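\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}

\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{defsfacs}[lem]{Definitions \& Facts}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A characterisation of small blocking sets in the finite elliptic quadrangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a set of lines of the elliptic quadrangle $\Qu^-(5,q)$ such that no line is opposite all members of $T$. Let $r_0$ be the order of the largest proper subfield of $\F_q$, with $r_0=2$ if $q$ is prime. We show that $T$ covers a hyperplane section as soon as $|T|\leq q^2+q^2/r_0-3q$, and that this bound is best possible up to $5q$ for every $q>2$. We also show that, up to size $\frac32q^2-3q$, the set $T$ covers a point set meeting each line in $1$ modulo $r$ points, with $\F_r$ a subfield of $\F_q$. These are the analogues of the theorems of Bruen, Blokhuis, Sz\H{o}nyi and Sziklai for projective planes. As a consequence, for odd $q$, a maximal partial ovoid of $\He(3,q^2)$ has more than $q^2+q^{3/2}-3q$ points, and more than $\frac32q^2-3q$ points if $q$ is prime. This improves Metsch's bound $q^2+1+\frac49q$.
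\end{abstract}
\maketitle

\section{Introduction}

A \emph{blocking set} of the projective plane $\PG(2,q)$ is a point set meeting every line. By Bose \& Burton \cite{BB}, the smallest ones are the lines. The deeper part of the theory describes what happens above that size. Bruen \cite{Bru} showed that a blocking set containing no line has at least $q+\sqrt q+1$ points, and Blokhuis \cite{Blo} raised this to $\frac32(q+1)$ for prime $q$. Sz\H{o}nyi \cite{Szo} and Sziklai \cite{Szi} proved that a minimal blocking set with fewer than $\frac32(q+1)$ points meets each line in $1$ modulo $r$ points, where the largest such power $r$ of the characteristic is the order of a subfield of $\F_q$.

Busch \& Van Maldeghem \cite{BV1,BV2} call a set of vertices of a finite spherical building a blocking set if its members have no common opposite. They proved the analogue of the Bose--Burton theorem for all classical and many exceptional geometries. Among the classical geometries, all their examples that are not geometric lines come from one building of rank~$2$. This is the Hermitian quadrangle $\He(3,q^2)$, or dually the elliptic quadrangle $\Qu^-(5,q)$. In this article we prove the analogues of the other four theorems for that building.

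In $\Qu^-(5,q)$, the blocking sets in question are the sets of lines meeting every line. They have at least $q^2+1$ members. Any set of lines covering a hyperplane section of the quadric is an example. Our first result determines how long these remain the only examples. Throughout, $r_0$ denotes the order of the largest proper subfield of $\F_q$, and we put $r_0=2$ if $q$ is prime.

\smallbreak
\textbf{Main Result A.} \emph{A set of at most $q^2+q^2/r_0-3q$ lines of $\Qu^-(5,q)$ has no common opposite if, and only if, it covers a hyperplane section. For each $q>2$, this becomes false when the bound is increased by $5q$.}
\medbreak

We derive this from a structure theorem, which holds up to about one and a half times the minimum size, whatever the field.

\smallbreak
\textbf{Main Result B.} \emph{A set of at most $\frac32q^2-3q$ lines of $\Qu^-(5,q)$ without a common opposite covers a point set that meets every line in $1$ modulo $r$ points, for some subfield $\F_r$ of $\F_q$ such that the set has more than $q^2+q^2/r-2q$ members.}
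\medbreak

The earlier results known to us all stay within distance $q$ of the minimum $q^2+1$. De Beule, Hallez, Metsch \& Storme \cite{DHMS} showed that a blocking set exceeding the minimum by at most about $0.38q$ contains a line pencil or a cover of a subquadrangle $\Qu(4,q)$. In Main Result~A the admissible excess has order at least $q^{3/2}$, and order $q^2$ for prime $q$.

The blocking sets with pairwise opposite members are the \emph{maximal partial spreads} of $\Qu^-(5,q)$, or dually the \emph{maximal partial ovoids} of $\He(3,q^2)$. Aguglia, Ebert \& Luyckx \cite{AEL} showed that the size $q^2+1$ occurs exactly for even $q$. For odd $q$, Metsch \cite{Met} proved the lower bound $q^2+1+\frac49q$. Main Result~A replaces it by $q^2+q^2/r_0-3q$, which is better for all $q\geq11$. For even $q$, it yields all sizes up to that value (Corollary~\ref{spreads}).

\medbreak
The classical planar proofs use R\'edei polynomials. These are of little help here, since a point of $\He(3,q^2)$ is on only $q+1$ lines, while the field has $q^2$ elements. We work instead on the Hermitian surface over an algebraically closed field. A blocking set produces a vector field of low degree with many invariant lines. The tangent planes of the surface have $q$-th powers as coefficients, so that one can differentiate as in a plane. Two Wronskians then force the vector field to be built from $p$-th powers, and a third one gives the subfield and the bound.

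Several ingredients have planar ancestors. The Frobenius vector field was used for line arrangements by Yoshinaga \cite{Yos}. Bounding invariant lines by the inflection divisor is classical, see Pereira \cite{Per}, and \cite{AS} for a recent use. Degree counts along the Frobenius direction are applied to planar blocking sets in \cite{Split}, and the recognition of a subfield on an $(r+1)$-secant follows an idea of Sziklai \cite{Szi}.

We do not treat polar spaces of higher rank, and we do not claim that the bound for maximal partial spreads is sharp for odd $q$.

\section{Preliminaries}

We refer to \cite{FGQ} for generalised quadrangles and to \cite{Che} for the algebraic geometry of Hermitian surfaces. We fix a power $q$ of a prime $p$ and put $s=q^2$.

\subsection{The two quadrangles}

The quadrangle $\Qu^-(5,q)$ consists of the points and lines of an elliptic quadric in $\PG(5,q)$. It has order $(q,s)$, and its dual is $\He(3,s)$, see \cite[3.2.3]{FGQ}. Two of its lines are opposite when they are disjoint.

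\begin{defn}[\textbf{Blocking set, partial spread}]
A set $T$ of lines of $\Qu^-(5,q)$ is a \emph{blocking set} if every line meets a member of $T$. It \emph{covers} the points on its members. It is a \emph{partial spread} if its members are pairwise disjoint. A partial spread is maximal precisely when it is a blocking set.
\end{defn}

\begin{defsfacs}[\textbf{Hyperplane sections}]\label{hyp}
A hyperplane of $\PG(5,q)$ meets the quadric either in a cone $P^\perp$ or in a subquadrangle $\Qu(4,q)$. Every proper subset of the point set that meets each line in $1$ or $q+1$ points is such a section, see \cite[1.8.3, 2.3.1 and \S3.5]{FGQ}.
\end{defsfacs}

\subsection{The Hermitian surface}

Let $X$ be the Hermitian surface over the algebraic closure $k$ of $\F_s$. Let $\K$ be its function field, $\cT$ its tangent bundle and $H$ the class of a plane section. We write $\K^r$ for the field of $r$-th powers. The points and lines of $\He(3,s)$ are called the \emph{rational points} and the \emph{generators} of $X$.

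The surface is smooth of degree $H^2=q+1$, its canonical class is $(q-3)H$, and $H^1(X,\cO(jH))=0$ for all $j$. A generator $L$ has $L\cdot H=1$ and $L^2=1-q$. Distinct generators meet only in rational points. The tangent plane at a rational point cuts out the sum of the $q+1$ generators through it.

\begin{defsfacs}[\textbf{Charts}]
Let $z,z'$ be distinct rational points on a generator $L$. By Witt's theorem there are coordinates over $\F_s$ with $z=(1,0,0,0)$ and $z'=(0,1,0,0)$, in which the affine points $x=(1,u,v,w)$ of $X$ are given by
\[w+w^q=u^qv+uv^q.\]
We call this affine part a \emph{chart adapted to $L$, with origin $z$}. The charts cover $X$.

The map $(u,v)$ is \'etale. Hence the derivations $\partial_u,\partial_v$ preserve the local rings of the chart, and the elements of $\K$ killed by both form $\K^p$. We denote partial derivatives by subscripts. The function $v$ is a local equation of $L$ at each point of $L$ in the chart. The linear factors of $u^qv+uv^q$ are local equations at $z$ of the generators through $z$.
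\end{defsfacs}

\begin{defsfacs}[\textbf{The bundles $W$ and $G$}]
The tangent planes form a subbundle $W\subseteq\cO^4$ of rank $3$ with quotient $\cO(qH)$. In a chart, it is given by
\[y_3=-w^qy_0+v^qy_1+u^qy_2,\]
and we use $(y_0,y_1,y_2)$ as coordinates. The vectors $x=(1,u,v)$ and $x^s=(1,u^s,v^s)$ span subbundles $\cO(-H)$ and $\cO(-sH)$ of $W$. Let $G$ be the quotient of $W$ by the latter, with coordinates $(y_1-u^sy_0,\,y_2-v^sy_0)$. Then
\[\det W=\cO(-qH),\qquad \det G=\cO((s-q)H).\]
The formulae show that \emph{the transition matrices of $W$ and of $G$ between charts have entries in $\K^q$}. In particular, differentiating coordinates of sections of $W$, or of its dual, does not depend on the chart.
\end{defsfacs}

\begin{defn}[\textbf{Frobenius vector field}]
The class of $x^s$ modulo $x$ is a section $\theta$ of $\cT((s-1)H)$. In a chart,
\[\theta=U\partial_u+V\partial_v,\qquad\text{where } U=u^s-u,\quad V=v^s-v.\]
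Its zero scheme is the reduced set $Z$ of rational points, and it is tangent to every generator.
\end{defn}

\subsection{Precise statement of the main results}

Put $\beta(q)=q^2+q^2/r_0-3q$.

\begin{theo}\label{A}
Every blocking set of $\Qu^-(5,q)$ with at most $\beta(q)$ lines covers a hyperplane section. If $q>2$, then some blocking set with at most $\beta(q)+5q$ lines covers no hyperplane section.
\end{theo}

\begin{coro}\label{spreads}
Let $n\leq\beta(q)$. Then $\Qu^-(5,q)$ has a maximal partial spread of size $n$ (equivalently, $\He(3,q^2)$ has a maximal partial ovoid of size $n$) if, and only if, $q$ is even and $n=q^2+1+dq$ for an integer $d\geq0$.
\end{coro}

\begin{theo}\label{B}
Let $T$ be a blocking set of $\Qu^-(5,q)$ with $|T|\leq\frac32q^2-3q$. Then there are a subfield $\F_r$ of $\F_q$ and a set $S$ of points covered by $T$ such that
\begin{enumerate}[label=$(\roman*)$]
\item every line meets $S$ in $1$ modulo $r$ points, and
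\item $|T|>q^2+q^2/r-2q$.
\end{enumerate}
If $r=q$, then $S$ is a hyperplane section.
\end{theo}

\section{Proofs of the main results}

We begin with Theorem~\ref{B}, and we dualise. Thus $T$ is a set of $N\leq\frac32q^2-3q$ rational points of $X$ whose tangent planes cover $Z$. We put
\[c=q^2-q+1,\qquad e=N-c,\]
so that
\begin{equation}\label{e}
e\leq \tfrac12s-2q-1.
\end{equation}
Let $F$ be the product of the linear forms defining these tangent planes, and let $D_0\sim NH$ be its divisor on $X$. This is the sum of all generators $L$, taken with multiplicity $|L\cap T|$. We call $L$ \emph{simple} if $|L\cap T|=1$.

\subsection{A second vector field}

\begin{lem}\label{simple}
Let $D\leq D_0$ be an effective divisor containing $Z$, and put $A=D-cH$. Then $0\leq A\cdot H\leq e(q+1)$. The divisor $D$ contains at least $(c-e)(q+1)$ simple generators, and each such generator $L$ satisfies $A\cdot L\leq e$.
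\end{lem}

\begin{proof}
There are $(s+1)(q^3+1)$ rational points, with $s+1$ on each generator. So $D$ has at least $q^3+1=c(q+1)$ distinct components. Also $D\cdot H\leq N(q+1)$, whence the first claim. If $n_1$ components are simple, then $2c(q+1)-n_1\leq N(q+1)$, whence the second. A simple generator $L$ of $D$ is not a component of $D_0-D$. Therefore $A\cdot L=e-(D_0-D)\cdot L\leq e$.
\end{proof}

\begin{lem}\label{delta}
There are an effective divisor $D\leq D_0$ containing $Z$ and, with $A=D-cH$, a section $\delta$ of $\cT(A-H)$ with isolated zeros, such that $D$ is the divisor of $\delta\wedge\theta$. Moreover,
\begin{enumerate}[label=$(\roman*)$]
\item $\delta$ vanishes at each point lying on two distinct generators of $D$;
\item on each simple generator $L$ of $D$, it is tangent to $L$ and has exactly $A\cdot L+1\leq e+1$ zeros, counted with multiplicity.
\end{enumerate}
\end{lem}

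\begin{proof}
We have $\det\cT=\cO((3-q)H)$, so the Koszul complex of $\theta$ gives an exact sequence
\[0\longrightarrow\cO((e-s)H)\longrightarrow\cT((e-1)H)\xrightarrow{\ \wedge\theta\ }\mathcal I_Z(NH)\longrightarrow0.\]
The form $F$ is a section of the last term, and the first term has no $H^1$. Hence $F=\delta_0\wedge\theta$ for a section $\delta_0$ of the middle term. Divide $\delta_0$ by the divisorial part $E$ of its zero scheme to obtain $\delta$, and put $D=D_0-E$. This contains $Z$ because $\theta$ vanishes there.

A point as in $(i)$ is rational, and we take it as the origin of a chart. If $\delta=a\partial_u+b\partial_v$, then the local equation $aV-bU$ of $D$ has linear part $b(0)u-a(0)v$. This must vanish, proving $(i)$.

Along a generator $L$ of $D$, the field $\delta$ is proportional to $\theta$, hence tangent to $L$. So it restricts to a non-zero section of a line bundle of degree $2+(A-H)\cdot L$. Now $(ii)$ follows from Lemma~\ref{simple}.
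\end{proof}

We fix these $D$, $A$ and $\delta$. Near any point of a chart, after trivialising $\cO(A-H)$, we write
\[\delta=a\partial_u+b\partial_v,\qquad f=aV-bU.\]
Here $a$ and $b$ are coprime in the local ring, which is factorial, and $f$ is a local equation of $D$. The next lemma says that the integral curves of $\delta$ have an inflection at every point.

\begin{lem}\label{straight}
We have $a\,\delta b=b\,\delta a$.
\end{lem}

\begin{proof}
Consider $I=x\wedge\delta x\wedge\delta^2x$ in $\det W$. In a chart, it equals $a\,\delta b-b\,\delta a$. If $x$ or $\delta$ is multiplied by a function, then $I$ is multiplied by the cube of that function. So $I$ is a global section of $\cO(3A-qH)$.

We claim that $f$ divides $I$. We check this in the local ring at the generic point of a generator $L$ of $D$, using an adapted chart. There $U$ is a unit and $b=(aV-f)/U$ is divisible by $v$. So $a$ is a unit, and $\delta$ preserves the ideal $(v)$ and its power $(f)$. We have
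\[I=a^2\,\delta\Bigl(\frac ba\Bigr),\qquad \frac ba=\frac VU-\frac f{aU},\qquad \delta=\frac aU\,\theta-\frac fU\,\partial_v.\]
As $\theta U=-U$ and $\theta V=-V$, we get $\theta(V/U)=0$, and the claim follows.

If $I\neq0$, then $3A-qH-D=2A-(s+1)H$ is therefore equivalent to an effective divisor. Intersecting with $H$ gives $2e\geq s+1$, contrary to \eqref{e}.
\end{proof}

\subsection{Descent to $p$-th powers}

The aim of this subsection is the following proposition.

\begin{prop}\label{m}
The subspace $\langle x,\delta x\rangle$ of $W\otimes\K$ equals $\langle x,m\rangle$ for some vector $m$ with coordinates in $\K^p$.
\end{prop}

The condition on $m$ does not depend on the chart. If $a$ or $b$ is identically zero in some chart, then $m=(0,0,1)$ or $m=(0,1,0)$ will do. For the rest of this subsection we exclude this case, and in each chart we put $\mu=b/a$. Lemma~\ref{straight} says that $\delta\mu=0$, that is,
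\begin{equation}\label{burgers}
\mu_u+\mu\mu_v=0.
\end{equation}

\begin{lem}\label{kappa}
The function $a_v/a$ is regular wherever $a$ is defined. There is a global section $\kappa$ of $\cO((q-3)H)$ that is represented in each chart by $\mu_{vv}$.
\end{lem}

\begin{proof}
By Lemma~\ref{straight} and coprimality, $a$ divides $\delta a=aa_u+ba_v$, and hence divides $a_v$. Likewise $b$ divides $b_u$. Write $a_v=\alpha a$ and $b_u=\gamma b$. Then Lemma~\ref{straight} becomes $b_v-\alpha b=a_u-\gamma a$. It follows that
\[\mu_v=\frac{b_v-\alpha b}{a}=\frac{a_u}{a}-\gamma,\qquad \mu_{vv}=\alpha_u-\gamma_v.\]
So $\mu_{vv}$ is regular on the whole chart.

To compare charts, let $\psi\neq0$ be an element of $W^*\otimes\K$ annihilating $x$ and $\delta x$. Let $\xi$ be a derivation of $\K$ over $k$ independent of $\delta$, and put
\[\kappa=\frac{\psi\wedge\xi\psi\wedge\xi^2\psi}{\psi(\xi x)^3}.\]
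This does not change when $\psi$ or $\xi$ is multiplied by a function. In a chart we may take $\psi=(v-\mu u,\mu,-1)$, and then $\delta\psi=0$. Adding a multiple of $\delta$ to $\xi$ now leaves $\xi\psi$ unchanged. It changes $\xi^2\psi$ by a multiple of $[\delta,\xi]\psi$, which is a multiple of $\xi\psi$. So $\kappa$ is independent of $\psi$ and $\xi$.

Multiplying $x$ by $\lambda$ multiplies $\kappa$ by $\lambda^{-3}$. Hence $\kappa$ is a rational section of $(\det W^*)(-3H)=\cO((q-3)H)$. The choice $\xi=\partial_v$ gives $\kappa=\mu_{vv}$, so $\kappa$ is regular.
\end{proof}

In a projective plane, the corresponding section has negative degree and vanishes for free. On $X$ we need the invariant generators once more.

\begin{lem}\label{kappazero}
We have $\kappa=0$.
\end{lem}

\begin{proof}
Suppose not. Then $\kappa$ vanishes on at most $(q-3)(q+1)$ generators. Since $c-e>q-3$, Lemma~\ref{simple} yields a simple generator $L$ of $D$ with $\kappa|_L\neq0$. By Lemma~\ref{delta}$(ii)$, we can choose a chart adapted to $L$ such that $\delta$ does not vanish at the point at infinity of $L$. That point is then on no other generator of $D$.

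Expand $\mu=\mu_1v+\mu_2v^2+\cdots$ along $L$, with $\mu_i\in k(u)$. Then $\kappa|_L=2\mu_2$, and
\begin{equation}\label{expand}
f/v=-a\,\bigl(g+\mu_2Uv+\cdots\bigr),\qquad\text{where } g=1+\mu_1U.
\end{equation}
On the affine part of $L$, the local functions $f/v$ have $(D-L)\cdot L=A\cdot L+s$ zeros in total, and the local functions $a$ have $A\cdot L+1$. Hence the orders $n_z$ of the affine zeros $z$ of $g$ add up to at least $s-1$. Each such $z$ is a zero of $f/v$, so it lies on a second generator of $D$. Thus these points are rational, and by Lemma~\ref{delta} there are at most $e+1$ of them.

By \eqref{expand}, the logarithmic derivative $\partial_v(f/v)/(f/v)$ restricts on $L$ to
\[\frac{a_v}{a}+\frac{\mu_2U}{g}.\]
Near $z$, the function $f/v$ is a unit times a product of equations of generators transversal to $L$. So this restriction has at most a simple pole at $z$. As $a_v/a$ is regular and $U$ has a simple zero, we obtain $\ord_z\mu_2\geq n_z-2$. Summing over $z$ gives
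\[q-3\geq s-1-2(e+1).\]
This means $2e\geq s-q$, contrary to \eqref{e}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{m}]
If $\mu_v=0$, then $\mu\in\K^p$ by \eqref{burgers}, and we take $m=(0,1,\mu)$. Otherwise we take
\[m=x-\frac1{\mu_v}(0,1,\mu)=\Bigl(1,\ u-\frac1{\mu_v},\ v-\frac{\mu}{\mu_v}\Bigr).\]
Since $\mu_{vv}=0$, the derivation $\partial_v$ kills $m$. Differentiating \eqref{burgers} gives $(\partial_u+\mu\partial_v)(1/\mu_v)=1$, so $\partial_u+\mu\partial_v$ kills $m$ too. Hence the coordinates of $m$ are $p$-th powers.
\end{proof}

\subsection{Intersection numbers modulo $r$}

The image $\bar m$ of $m$ in $G\otimes\K$ is non-zero, because $\delta\wedge\theta\neq0$. Let $r\leq q$ be the largest power of $p$ such that some non-zero multiple of $\bar m$ has coordinates in $\K^r$. This is independent of the chart, and $r\geq p$.

Near each point, some multiple of $\bar m$ has the form $(B^r,C^r)$, with $B$ and $C$ regular and coprime. These vectors generate a line subsheaf of $G$. The image of $x$ in $G$ is $(-U,-V)$. Taking exterior products, we see that the functions
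\[f'=B^rV-C^rU\]
are the local equations of an effective divisor $D'$ containing $Z$. For a rational point $z$, let $j_z$ be the smaller of the orders of vanishing of $B$ and $C$ at $z$.

\begin{lem}\label{modr}
The divisor $D'$ is a sum of distinct generators of $D$, and exactly $rj_z+1$ of them pass through the rational point $z$.
\end{lem}

\begin{proof}
Locally, scale $m$ to $(m_0^p,m_1^p,m_2^p)$, where the $m_i$ are regular and have no common factor. Then $(a,b)$ is proportional to
\[(m_1^p-um_0^p,\ m_2^p-vm_0^p).\]
These two functions are coprime. Indeed, a common prime factor cannot divide $m_0$. So $u$ and $v$ would both be $p$-th powers on the curve it defines, which is impossible as $du$ and $dv$ generate $\Omega^1_X$. Hence, up to a unit,
\[f=(m_1^p-um_0^p)V-(m_2^p-vm_0^p)U=(m_1^p-u^sm_0^p)V-(m_2^p-v^sm_0^p)U.\]
The last two brackets are the coordinates of $\bar m$, so they form a regular multiple of $(B^r,C^r)$. Thus $D'\leq D$.

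Consider a chart adapted to a generator $L$. If $C$ does not vanish on $L$, then neither does $f'$. If $C$ vanishes on $L$, then $B$ does not, and $f'$ vanishes to order exactly one, since $r\geq2$. So $D'$ is reduced.

Finally, take $z$ as the origin, put $j=j_z$, and let $B_j,C_j$ be the terms of degree $j$ in the expansions of $B,C$ in $u,v$. The form
\begin{equation}\label{initial}
C_j^r\,u-B_j^r\,v
\end{equation}
is non-zero, because its two summands have no monomial in common. It is therefore the initial form of $f'$, and it has degree $rj+1$.
\end{proof}

\begin{lem}\label{local}
Let $z$ be a rational point.
\begin{enumerate}[label=$(\roman*)$]
\item If $j_z=1$, then $\F_r$ is a subfield of $\F_q$.
\item If $0<j_z<q/r$, then $r\leq\sqrt q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $j=j_z$. The form \eqref{initial} is a product of distinct linear factors of $u^qv+uv^q$. After multiplying $u$ by a suitable constant, it therefore has $rj+1$ distinct roots, all in $\PG(1,q)$.

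$(i)$ The linear forms $B_1,C_1$ are independent, as \eqref{initial} has no repeated factor. So the $r+1$ roots are the fixed points of a map $\tau\mapsto\sigma(\tau^r)$ of $\PG(1,k)$, with $\sigma\in\PGL_2(k)$. After conjugating by an element of $\PGL_2(q)$, we may assume that $0,1,\infty$ are among them. Then $\sigma=1$, so the roots form $\PG(1,r)$, and $\F_r\subseteq\F_q$.

$(ii)$ Let $\tilde B,\tilde C$ arise from $B_j,C_j$ by raising the coefficients to the $q$-th power. Raising \eqref{initial} to the power $q/r$ shows that its roots are also roots of $\tilde Cu^{q/r}-\tilde Bv^{q/r}$. This form is non-zero, because $j<q/r$. Hence $rj+1\leq j+q/r$, which gives $r-1\leq j(r-1)\leq q/r-1$.
\end{proof}

\subsection{The subfield and the lower bound}

Put $A'=D'-cH$.

\begin{lem}\label{rich}
Suppose $r<q$. Then some simple generator $L$ of $D'$ carries at least $(s+q)/r-q+1$ rational points $z$ with $j_z>0$.
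\end{lem}

\begin{proof}
\textbf{Step I: a Wronskian.} Take $r$-th roots of all entries of the transition matrices of $G$. This defines a vector bundle $G_r$, whose transition matrices have entries in $\K^{q/r}\subseteq\K^p$. The vectors $(B,C)$ generate a line subsheaf $\cO(-\Lambda)$ of $G_r$, and the vectors $(B^r,C^r)$ generate $\cO(-r\Lambda)\subseteq G$. By the definition of $D'$, we have $D'\sim r\Lambda+H+(s-q)H$, that is, $r\Lambda\sim A'$.

The transition matrices of $G_r$ have zero differential. So the forms
\[\omega=B\,dC-C\,dB\]
define a global section of $\Omega^1_X(M)$, where $\cO(M)=(\det G_r)(2\Lambda)$. Thus
\begin{equation}\label{M}
rM\sim 2A'+(s-q)H.
\end{equation}
We have $\omega\neq0$ by the maximality of $r$. Write $A'\cdot H=e'(q+1)$. By Lemma~\ref{simple} we have $0\leq e'\leq e$, and $r\geq 2$ gives
\begin{equation}\label{MH}
\frac{M\cdot H}{q+1}\leq e'+\frac{s-q}2.
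\end{equation}

\textbf{Step II: the section $\omega(\theta)$ is non-zero.} Suppose it is zero. Since $\theta$ has isolated zeros, $\omega$ is then a regular multiple of $U\,dv-V\,du$, which is a section of $\Omega_X^1((s-q+2)H)$. So the left side of \eqref{MH} is at least $s-q+2$, contrary to \eqref{e}.

\textbf{Step III: the choice of $L$.} Let $L$ be a generator of $D'$, and take an adapted chart. As seen in the proof of Lemma~\ref{modr}, the function $C$ vanishes on $L$ and $B$ does not. Hence, in $\Omega^1_X(M)|_L$,
\begin{equation}\label{restr}
\omega|_L=BC_v\,dv.
\end{equation}
In particular, $\omega(\theta)$ vanishes on $L$. If $\omega|_L=0$, then $v^2$ divides $C$, and hence also $\omega(\theta)$.

Suppose this happens for all simple generators of $D'$. The divisor of $\omega(\theta)$ has class $M+(s-1)H$. Intersecting with $H$, and using Lemma~\ref{simple} and \eqref{MH}, we find
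\[(e'+c)+(c-e)\leq e'+\frac{s-q}2+s-1.\]
This says $e\geq\frac12(s-3q)+3$, contrary to \eqref{e}. So $\omega|_L\neq0$ for some simple generator $L$ of $D'$.

\textbf{Step IV: counting zeros on $L$.} By Lemma~\ref{modr}, summing over the rational points of $L$,
\begin{equation}\label{sumj}
r\sum_z j_z=(D'-L)\cdot L=A'\cdot L+s.
\end{equation}
By \eqref{restr}, $\omega|_L$ is a non-zero section of $\cO(M-L)|_L$, and it vanishes to order at least $2j_z-1$ at each $z$ with $j_z>0$. Let $\rho$ be the number of these points. Then \eqref{M} and \eqref{sumj} give
\[\frac{2(A'\cdot L+s)}r-\rho\ \leq\ (M-L)\cdot L=\frac{2A'\cdot L+s-q}{r}+q-1.\]
The terms $A'\cdot L$ cancel, leaving $\rho\geq(s+q)/r-q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The generators of $D'$ correspond to a set $S$ of points of $\Qu^-(5,q)$. It is covered by $T$, because $D'\leq D_0$. By Lemma~\ref{modr}, the line corresponding to a rational point $z$ meets $S$ in $rj_z+1$ points.

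Suppose first that every $j_z$ equals $0$ or $q/r$. This is automatic if $r=q$. Then each line meets $S$ in $1$ or $q+1$ points. Also $|S|\leq N(q+1)$, so $S$ is a proper subset, and hence a hyperplane section by \ref{hyp}. The theorem then holds with the subfield $\F_q$; part $(ii)$ only asks for $N\geq c$, which follows from Lemma~\ref{simple}.

Otherwise $r\leq\sqrt q$, by Lemma~\ref{local}$(ii)$. Take $L$ and $\rho$ as in the proof of Lemma~\ref{rich}. Each of the $\rho$ points lies on two generators of $D$, so $\rho\leq e+1$ by Lemma~\ref{delta}. Therefore
\[N=c+e\geq q^2+\frac{q^2+q}{r}-2q+1,\]
which proves $(ii)$.

It remains to show that $\F_r\subseteq\F_q$. By Lemma~\ref{local}$(i)$, it suffices to find a point $z$ with $j_z=1$. If $L$ has none, then \eqref{sumj} and Lemma~\ref{simple} give $2r\rho\leq e+s$. With Lemma~\ref{rich} and \eqref{e}, this yields
\[2r(q-1)\geq s+2q-e>\tfrac12s+4q.\]
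Hence $r>\frac14q+2>\sqrt q$, a contradiction.
\end{proof}

\subsection{Sharpness and partial spreads}

We now return to $\Qu^-(5,q)$.

\begin{lem}\label{example}
Let $\cB$ be a blocking set of $\PG(2,q)$ that contains no line, with $|\cB|<q^2$. Then $\Qu^-(5,q)$ has a blocking set with at most $q|\cB|+1$ lines that covers no hyperplane section.
\end{lem}

\begin{proof}
Let $\ell,\ell'$ be lines of the quadric meeting in a point $P$, and let $\pi$ be their plane. The solids and hyperplanes through $\pi$ form a plane $\PG(2,q)$, so we may view $\cB$ as a set of solids through $\pi$. The $q+1$ solids through $\pi$ in the tangent hyperplane at $P$ meet the quadric in quadratic cones, and the other $q^2$ meet it in hyperbolic quadrics. In both cases, the section is the union of $\ell$ and $q$ further lines. Let $T$ consist of these lines, for all solids in $\cB$.

A line of the quadric that meets $\pi$ contains a covered point. Any other line spans a hyperplane with $\pi$. That hyperplane contains a solid of $\cB$, and the line meets this solid. So $T$ is a blocking set.

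If a solid $\Sigma$ through $\pi$ is not in $\cB$, then no point of $\Sigma\setminus\pi$ is covered. Every hyperplane through $\pi$ contains such a solid, and hence an uncovered point of the quadric. For a hyperplane not through $\pi$, choose $\Sigma\notin\cB$ with hyperbolic section. The hyperplane meets $\Sigma$ in a plane distinct from $\pi$. This plane is spanned by its points on the quadric, so one of them is uncovered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $|T|\leq\beta(q)$. As $r_0\geq2$, Theorem~\ref{B} applies. Its part $(ii)$ excludes all proper subfields. So $r=q$, and $T$ covers a hyperplane section.

For the second assertion we use the standard planar blocking sets without lines, see \cite[Chapter~13]{Hir}. If $q$ is an odd prime, then the projective triangle has $\frac32(q+1)$ points. If $q$ is not prime, then the graph of the trace map $\F_q\to\F_{r_0}$, together with its directions, has $q+q/r_0+1$ points. Lemma~\ref{example} gives blocking sets with at most $\beta(q)+\frac92q+1$ and $\beta(q)+4q+1$ lines, respectively.
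\end{proof}

\begin{proof}[Proof of Corollary~\ref{spreads}]
A maximal partial spread $T$ of size $n\leq\beta(q)$ covers a hyperplane section, by Theorem~\ref{A}. A line not contained in the section covers exactly one of its points. A cone $P^\perp$ contains at most one member of $T$, so covering it would take more than $q^3$ lines. Hence the section is a subquadrangle $\Qu(4,q)$.

Say it contains $q^2+1-d$ members of $T$. These leave $d(q+1)$ of its points, which correspond bijectively to the other members. So $n=q^2+1+dq$. If $q$ is odd, then a partial spread of $\Qu(4,q)$ has at most $q^2-q+1$ lines, by Tallini \cite{Tal} (see also \cite{KM}). Then $d\geq q$ and $n>2q^2$, a contradiction.

Conversely, let $q$ be even and $n=q^2+1+dq\leq\beta(q)$, so that $d<q/2$. Remove $d$ lines from a spread of a subquadrangle $\Qu(4,q)$. Each of the $d(q+1)$ points on them lies on $q^2-q$ lines outside the subquadrangle. We choose one such line for each point in turn, disjoint from those chosen before. This is possible, since each earlier line excludes at most one choice, and $d(q+1)\leq q^2-q$. The resulting partial spread has size $n$. It covers $\Qu(4,q)$, so it is maximal.
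\end{proof}

\end{document}
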